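\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Infinitely Divisible Invariant Matrix Ensembles are Gaussian,\\ and a Gindikin Theorem for Heavy Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
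Random matrices with a density of the form $\det v(x)$, or $\det v(xx^*)$ in the rectangular case, are considered. If there are at least two rows and two columns, such a matrix is shown to be infinitely divisible only when it is Gaussian. No regularity or tail condition on $v$ is needed. This extends L\'evy's theorem on the Wishart distribution to all invariant ensembles. It covers the inverse Wishart, matrix generalised inverse Gaussian, matrix $F$ and matrix $t$ distributions.

For heavy tails much more is true. If some but not all moments are finite, the $t$-th convolution power of an ensemble of rank $d$ can exist only when $t$ is an integer or $t>d-1$. This set is attained by bounded perturbations of ensembles of Student type. In particular, an inverse Wishart or matrix $t$ variable is never a sum of two or more independent identically distributed matrices.
\end{abstract}

\noindent\textbf{Keywords:} infinite divisibility; invariant ensemble; inverse Wishart distribution; Gindikin set; matrix subordinator.

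\noindent\textbf{AMS MSC:} 60E07; 60B20; 62H10.

\section{Introduction}

Many matrix distributions in statistical use come from a function $v$ on the line. One takes $\det v(x)$ as a density on symmetric matrices, or $\det v(xx^\top)$ on rectangular ones. The Wishart, inverse Wishart, matrix generalised inverse Gaussian, matrix $F$ and matrix $t$ laws arise in this way; see \cite{GN} for background. In random matrix theory the same laws are written as $e^{-\tr V(x)}\dd x$ and called invariant ensembles. For matrices of size one all the examples just named are infinitely divisible. The results of Grosswald \cite{Gr} on the $t$ law, of Barndorff-Nielsen and Halgreen \cite{BH} on the generalised inverse Gaussian law and of Thorin \cite{Th} on the lognormal law stand at the origin of the theory of generalised Gamma convolutions \cite{Bo}.\smallskip

For larger matrices L\'evy \cite{Le} found that the Wishart law is not infinitely divisible, and Gindikin \cite{Gi} determined its convolution powers. Infinitely divisible matrix laws have therefore been built from their L\'evy measures, usually at the price of having no explicit density. This is the route of Barndorff-Nielsen and P\'erez-Abreu \cite{BP} and of P\'erez-Abreu and Stelzer \cite{PS}, whose matrix Gamma laws are intended for L\'evy driven covariance models. It is also the route of Benaych-Georges \cite{BG} and Cabanal-Duvillard \cite{CD} in free probability.\smallskip

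This leaves open whether the failure is peculiar to the Gamma weight, or whether a better choice of $v$ would give both an explicit density and infinite divisibility. The Wishart results \cite{Gi,Le,Ma,Sh} and their extensions to hyperbolic polynomials \cite{SS,We} use that the Laplace transform is a power of a polynomial. Already for the inverse Wishart law it is a Bessel function of matrix argument, and for general $v$ no such description is at hand. We know of no earlier result for general weights.\smallskip

The paper has three aims. First, we answer the question completely: \emph{an invariant ensemble of rank $d\ge2$ is infinitely divisible if and only if it is Gaussian} (Theorem \ref{main}). This may be compared with the theorem of Porter and Rosenzweig \cite{PR}, where invariance and independence of the entries force normality. Second, an ensemble without exponential moments has no invariant convolution root of any order (Theorem \ref{roots}). Third, for polynomial tails the admissible convolution powers lie in
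\[
\{1,2,\dots,d-1\}\cup(d-1,\infty)
\]
(Theorem \ref{gind}). This is Gindikin's set for the Wishart law with one degree of freedom, and it appears whatever the weight and the tail index. All three results allow a factor in the density which is bounded above and below, and in that class the set is attained (Theorem \ref{sharp}). Whether it is attained by the inverse Wishart law itself is not decided here.

Section 2 collects the facts on infinite divisibility that we use and fixes notation. Section 3 studies an ensemble conditioned on having one very large eigenvalue. The other eigenvalues then behave like an ensemble of rank $d-1$. The Vandermonde factor makes their tail lighter than that of a minor of the original matrix.

Section 4 proves the characterisation. For an infinitely divisible matrix, the same conditioning leaves an independent, exponentially tilted copy of the minor as a summand. This contradicts Section 3 unless all exponential moments are finite. In that remaining case a strong tilt shows that there can be no jumps.

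Section 5 treats convolution powers, and Section 6 applies the results to the classical distributions.

\section{Preliminaries}

\subsection{Infinitely divisible laws}

Let $X$ be infinitely divisible in a finite dimensional space, with L\'evy measure $\nu$, and let $\ell$ be a linear functional. We use the following facts; see \cite[Theorems 8.1 and 25.17]{Sa} for the first two.

\begin{itemize}
\item[(F1)] The law of $X$ determines $\nu$, and $X$ is Gaussian if and only if $\nu=0$.
\item[(F2)] $\E e^{\ell(X)}<\infty$ if and only if $\int_{\|x\|>1}e^{\ell}\dd\nu<\infty$. In that case the L\'evy--Khintchine formula extends to $\log\E e^{\ell(X)}$. The Esscher transform of $X$, whose density with respect to the law of $X$ is proportional to $e^{\ell}$, is infinitely divisible with L\'evy measure $e^\ell\nu$.
\item[(F3)] Let $\xi_n$ be real and infinitely divisible with L\'evy measure $\nu_n$, and let $\zeta_n$ be independent of $\xi_n$. If $(\xi_n+\zeta_n)$ is tight, then $\sup_n\nu_n(|y|\ge\eta)<\infty$ for every $\eta>0$.
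\end{itemize}

For (F3), tightness gives $s_0>0$ such that $|\E e^{is\xi_n}|\ge1/2$ for all $n$ and $|s|\le s_0$. Hence $\int(1-\cos sy)\nu_n(\dd y)\le\log2$, and one averages over $s$.

\subsection{Notation}

Matrices have real, complex or quaternion entries, and $\beta=1,2,4$ accordingly. Always $d\ge2$. Two settings are treated together.

\begin{itemize}
\item[(H)] $\mathbb M$ consists of the Hermitian $d\times d$ matrices, and unitary matrices act by $x\mapsto UxU^*$. The \emph{spectrum} $\lambda(x)=(\lambda_1\ge\dots\ge\lambda_d)$ lists the eigenvalues. Put $\gamma=\beta$ and $D(a,b)=|a-b|^\beta$.
\item[(R)] $\mathbb M$ consists of all $d\times q$ matrices, $q\ge d$, and pairs of unitary matrices act by $x\mapsto UxV^*$. The spectrum lists the singular values. Put $\gamma=2\beta$ and $D(a,b)=|a^2-b^2|^\beta$.
\end{itemize}

\emph{Invariant} refers to these actions. We write $\|x\|$ for the operator norm, $s_1\ge\dots\ge s_d$ for the singular values, and $\lambda_*=(\lambda_2,\dots,\lambda_d)$. The function $\lambda_1$ is subadditive, and Weyl's inequality gives $|\lambda_i(x+y)-\lambda_i(x)|\le\|y\|$. The minor obtained by deleting the first row and column of $x$ is $x'$. The symbols $x_{11}$ and $x_{22}$ denote the \emph{real parts} of the first two diagonal entries.

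Positive constants $c,C$ may change from line to line, and $\asymp$ means comparable up to such constants.

\section{Invariant Ensembles}

\subsection{Definition}

\begin{definition}\label{def}
Let $w$ be a measure on $\R$ in case (H), or on $[0,\infty)$ in case (R), with at least $d$ points in its support, such that
\[
W(\dd x)=(1+|x|)^{\gamma(d-1)}w(\dd x)
\]
is finite. An invariant random matrix $X$ in $\mathbb M$ is an \emph{ensemble of rank $d$ with weight $w$} if its spectrum has the law
\begin{equation}\label{law}
H(\lambda)\prod_{i<j}D(\lambda_i,\lambda_j)\prod_{i=1}^dw(\dd\lambda_i),\qquad\lambda_1>\dots>\lambda_d,
\end{equation}
where $H$ is measurable and bounded away from $0$ and $\infty$.
\end{definition}

\begin{remark}
(i) The usual ensembles have constant $H$. By the Jacobian formulae in \cite{Fo}, the density $\det v(x)$ in case (H) corresponds to $w(\dd\lambda)=v(\lambda)\dd\lambda$. The density $\det v(xx^*)$ in case (R) corresponds to $w(\dd\lambda)=v(\lambda^2)\lambda^{\beta(q-d+1)-1}\dd\lambda$.

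(ii) The conditions on $w$ only say that \eqref{law} has finite positive mass. Sufficiency follows from
\begin{equation}\label{D}
D(a,b)\le(|a|+|b|)^\gamma\le(1+|a|)^\gamma(1+|b|)^\gamma .
\end{equation}
For necessity, keep $d-1$ of the variables near distinct points of the support and integrate over the remaining one.

(iii) If $X$ is an ensemble, so is $-X$.
\end{remark}

By invariance we may write
\begin{equation}\label{top}
X=\lambda_1uv^*+Y,\qquad u^*Y=0,\quad Yv=0,\quad\|Y\|=\max_{j\ge2}|\lambda_j| .
\end{equation}
Here $u,v$ are uniform unit vectors independent of the spectrum. They are equal in case (H) and independent in case (R).

\subsection{Properties}

Throughout this subsection $X$ is an ensemble. Define a finite non-zero measure on $\{\lambda_2>\dots>\lambda_d\}$ and a tail function by
\[
\pi(\dd\lambda_*)=\prod_{2\le i<j}D(\lambda_i,\lambda_j)\prod_{i\ge2}w(\dd\lambda_i),\qquad
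\tau(y)=\int_{(y,\infty)}(1+|x|)^{-\gamma}\,W(\dd x).
\]
By \eqref{D},
\begin{equation}\label{pitail}
\pi(\lambda_2>y)\le C\tau(y).
\end{equation}

\begin{lemma}\label{cond}
There is $x_0\ge1$ with the following properties.

a) $\P(\lambda_1\in\dd x)\asymp W(\dd x)$ on $[x_0,\infty)$.

b) For $x\ge x_0$, the law of $\lambda_*$ given $\lambda_1=x$ is at most $C\prod_{j\ge2}(1+|\lambda_j|/x)^\gamma\,\pi(\dd\lambda_*)$. In particular these laws form a tight family, and $\P(\lambda_2>x/2\mid\lambda_1=x)\le CW((x/2,\infty))$.

c) The law of the spectrum is at most $CW^{\otimes d}$. For $y\ge1$ and $1\le l\le d$,
\[
\P(s_l>y)\le Cy^{-\gamma l(l-1)/2}\,W(|x|>y)^l .
\]
\end{lemma}

\begin{proof}
For $x\ge1$ the function $x^{-\gamma(d-1)}1_{\{\lambda_2<x\}}\prod_{j\ge2}D(x,\lambda_j)$ is at most $\prod_{j\ge2}(1+|\lambda_j|/x)^\gamma$, and it tends to $1$ as $x\to\infty$. By \eqref{D} we have $\prod_{j\ge2}(1+|\lambda_j|)^\gamma\pi\le W^{\otimes(d-1)}$. Dominated convergence now gives a) and b). The first claim in c) follows from \eqref{D}. For the second, bound the Vandermonde factor in \eqref{law} by $C\prod_i(1+s_i)^{\gamma(d-i)}$.
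\end{proof}

By b) we may fix $K_0$ such that
\begin{equation}\label{K0}
\P(\|Y\|\le K_0\mid\lambda_1=x)\ge1/2,\qquad x\ge x_0 .
\end{equation}
Call a sequence of probability measures $\P_n=h_n(\lambda_1(X))\,\P$ \emph{escaping} if $\lambda_1(X)\to\infty$ in $\P_n$-probability. Such a change of measure preserves the conditional law given $\lambda_1(X)$. So b) has the following consequence.

\begin{corollary}\label{esc}
Under an escaping sequence the laws of $\lambda_*(X)$ are tight. Each weak limit is at most $C\pi$, where $C$ depends only on the law of $X$.
\end{corollary}

Next we bound the tail of the minor from below. The gain $y^{\gamma/2}$ over \eqref{pitail} drives the proofs of Proposition \ref{expmom} and Theorem \ref{roots}.

\begin{lemma}\label{minor}
With $K=K_0+1$,
\[
\P\big(\lambda_1(X')>y,\ |X_{11}|\le K\big)\ge c\,y^{\gamma/2}\,\tau(y+K),\qquad y\ge x_0 .
\]
\end{lemma}

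\begin{proof}
Condition on $\lambda_1(X)=x>y+K$. The variables $|u_1|^2$ and $|v_1|^2$ have Beta laws with first parameter $\beta/2$. Hence the event
\[
|u_1|^2\le1/x,\qquad|v_1|^2\le1/x,\qquad\|Y\|\le K_0
\]
has probability at least $cx^{-\gamma/2}$. On this event \eqref{top} gives $|X_{11}|\le K$ and $\lambda_1(X')\ge x-1-K_0>y$. Now integrate over $x$, using Lemma \ref{cond} a).
\end{proof}

The last lemma of this section holds for any invariant random matrix.

\begin{lemma}\label{dec}
Let $A$ be invariant and let $B_n$ be independent of $A$. Suppose that $\lambda_1(A+B_n)\to\infty$ in probability and that $\lambda_*(A+B_n)$ is tight. Then there is a random matrix $B'$ of the size of $A'$, independent of $A$, such that along a subsequence
\[
\big(\lambda_1(A+B_n)-\lambda_1(B_n),\ \lambda_*(A+B_n)\big)\longrightarrow\big(A_{11},\ \lambda(A'+B')\big)\quad\text{in law}.
\]
\end{lemma}

\begin{proof}
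Since $A$ is invariant, we may replace $B_n$ by the diagonal matrix carrying its spectrum. By Weyl's inequality $\lambda_1(B_n)\to\infty$ in probability and $B_n'$ is tight. Pass to a subsequence along which $B_n'$ converges in law to some $B'$. It now suffices to show that, uniformly for $S$ in bounded sets and as $x\to\infty$,
\[
\lambda_1(xe_1e_1^*+S)=x+S_{11}+O(1/x),\qquad\lambda_*(xe_1e_1^*+S)=\lambda(S')+O(1/x).
\]
Decompose $xe_1e_1^*+S$ as in \eqref{top}. Weyl's inequality gives $\|uv^*-e_1e_1^*\|=O(1/x)$. After multiplying $u$ and $v$ by a common unit scalar, they are the first columns of unitary matrices $U,V=I+O(1/x)$, with $U=V$ in case (H). The matrix $U^*(xe_1e_1^*+S)V$ is block diagonal, and its lower block is $S'+O(1/x)$. Its corner is $x+S_{11}+O(1/x)$, because $1-(uv^*)_{11}=\frac12\|uv^*-e_1e_1^*\|_{\mathrm F}^2=O(x^{-2})$, where $\|\cdot\|_{\mathrm F}$ is the Frobenius norm.
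\end{proof}

\section{Characterisation of Infinitely Divisible Ensembles}

\subsection{Invariant L\'evy measures}

By (F1), an invariant infinitely divisible matrix has an invariant L\'evy measure. Such a measure cannot move the first diagonal entry without also moving the second.

\begin{lemma}\label{spread}
Let $\nu$ be an invariant L\'evy measure on $\mathbb M$.

a) If $\nu(\lambda_1>0)>0$, then $\nu(x_{11}>0,\ x_{22}\ne0)>0$.

b) If $\theta\ge0$ and $\int_{|x_{22}|\ge1/4}e^{\theta x_{11}}\dd\nu<\infty$, then $\int_{\|x\|>1}e^{\theta x_{11}}\dd\nu<\infty$.
\end{lemma}

\begin{proof}
Conjugate a fixed matrix by a uniform real rotation of the first two coordinates. Its first two diagonal entries become
\[
x_{11}=p+r\cos\omega,\qquad x_{22}=p-r\cos\omega,
\]
where $\omega$ is uniform, and $p\in\R$ and $r\ge0$ depend only on the fixed matrix. This operation preserves $\nu$.

a) Invariance gives $\nu(x_{11}>0)>0$, and so $\nu(p+r>0)>0$. If $p+r>0$, then $x_{11}>0$ and $x_{22}\ne0$ for a set of $\omega$ of positive measure.

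b) We may assume $\theta>0$. It is enough to prove that, with $C$ depending only on $\theta$,
\[
\E_\omega e^{\theta x_{11}}\le e^{3\theta}+C\,\E_\omega\big[e^{\theta x_{11}};\ |x_{22}|\ge1/4\big].
\]
This is clear if $p+r\le3$. If $p+r>3$ and $r<1$, it holds because $x_{22}>1$. Let $r\ge1$. Under the weight $e^{\theta x_{11}}$, the variable $z=r(1-\cos\omega)$ has a density proportional to $e^{-\theta z}(z(2r-z))^{-1/2}$ on $(0,2r)$. The integral of this function is at most $Cr^{-1/2}$. Its integral over each of $[0,1/4]$ and $[3/4,1]$ is at least $cr^{-1/2}$. On at least one of these two intervals $|x_{22}|=|p-r+z|\ge1/4$ throughout.
\end{proof}

\subsection{Exponential moments}

\begin{proposition}\label{expmom}
If an ensemble $X$ is infinitely divisible, then $\E e^{a\lambda_1(X)}<\infty$ for all $a>0$.
\end{proposition}

\begin{proof}
Suppose that $\theta=\sup\{a\ge0:\E e^{a\lambda_1(X)}<\infty\}$ is finite. It may be zero.

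\emph{Step 1: an escaping sequence with almost constant slope.} For large $n$ put
\[
h_n(x)=\exp\big(\theta x+n^{-1}\min(x,2R_n-x)\big).
\]
Then $\E h_n(\lambda_1(X))$ is finite. As $R_n\to\infty$ it increases to $\E e^{(\theta+1/n)\lambda_1(X)}=\infty$. Choose $R_n$ so that it exceeds $ne^{(\theta+1)n}$, and let $\P_n$ be the probability measure proportional to $h_n(\lambda_1(X))\,\P$. Then $\P_n(\lambda_1(X)\le n)\le1/n$, so $(\P_n)$ is escaping.

\emph{Step 2: separating the bounded jumps.} Let $\nu$ be the L\'evy measure of $X$ and fix an integer $M\ge1$. Write $X=A+B$ with independent summands, where $B$ is compound Poisson with L\'evy measure $1_{\{\|x\|>M\}}\nu$. Both summands are invariant, and $\|A\|$ has all exponential moments by (F2). The ratio
\[
Z_n=\frac{h_n(\lambda_1(A+B))}{h_n(\lambda_1(B))}=\exp\big(\theta(\lambda_1(A+B)-\lambda_1(B))+O(\|A\|/n)\big)
\]
lies between $e^{-(\theta+1)\|A\|}$ and $e^{(\theta+1)\|A\|}$. Hence there is a probability measure $\Q_n$ proportional to $h_n(\lambda_1(B))\,\P$, and $\dd\P_n/\dd\Q_n=Z_n/\E_{\Q_n}Z_n$.

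Under $\Q_n$ the matrix $A$ keeps its law and stays independent of $B$. On $\{\|A\|\le r\}$ we have $\Q_n\le C_r\P_n$, with $C_r$ independent of $n$. By Corollary \ref{esc}, the hypotheses of Lemma \ref{dec} therefore hold under $\Q_n$. Moreover the $Z_n$ are uniformly integrable under $\Q_n$. It follows that, along a subsequence, the law of $\lambda_*(X)$ under $\P_n$ converges to the law of the spectrum of
\[
S_M=\widetilde A_M'+B_M' .
\]
Here $\widetilde A_M$ is the Esscher transform of $A$ by $e^{\theta x_{11}}$, and $B'_M$ is independent of it. By Corollary \ref{esc} the law of $\lambda(S_M)$ is at most $C\pi$, with $C$ independent of $M$.

\emph{Step 3: letting $M\to\infty$.} The sequence $(S_M)$ is tight. The matrix $\widetilde A_M$ has L\'evy measure $1_{\{\|x\|\le M\}}e^{\theta x_{11}}\nu$. Applying (F3) to its second diagonal entry, we get $\int_{|x_{22}|\ge1/4}e^{\theta x_{11}}\dd\nu<\infty$. By Lemma \ref{spread} b) and (F2), the Esscher transform $\widetilde X$ of $X$ by $e^{\theta x_{11}}$ exists.

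In law, $\widetilde X$ is the sum of $\widetilde A_M$ and an independent compound Poisson matrix whose total rate tends to zero. So $\widetilde A_M\to\widetilde X$ in law, and $(B'_M)$ is tight. Choose $r$ with $\P(\|B'_M\|\le r)\ge1/2$ for all $M$. By independence and \eqref{pitail},
\[
\P(\lambda_1(\widetilde A_M')>y)\le2\,\P(\lambda_1(S_M)>y-r)\le C\tau(y-r),
\]
and this bound passes to $\widetilde X'$.

\emph{Step 4: comparison of tails.} On $\{|x_{11}|\le K\}$ the Esscher density is bounded below. So Lemma \ref{minor} gives
\[
c\,y^{\gamma/2}\tau(y+K)\le\P(\lambda_1(\widetilde X')>y)\le C\tau(y-r),\qquad y\ge x_0 .
\]
Iterating, we see that $\tau$ decays faster than any exponential. By Lemma \ref{cond} a) this means $\theta=\infty$, a contradiction.
\end{proof}

\subsection{Absence of jumps}

\begin{proposition}\label{nojump}
If an ensemble $X$ is infinitely divisible with L\'evy measure $\nu$, then $\nu(\lambda_1>0)=0$.
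\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{spread} a) there is $\eta>0$ with $\nu(x_{11}\ge\eta,\ |x_{22}|\ge\eta)>0$. Since $X_{11}\le\lambda_1(X)$, Proposition \ref{expmom} allows us to define probability measures $\P_a$ proportional to $e^{aX_{11}}\P$, for $a=1,2,\dots$. We have $\int_{|x_{22}|\ge\eta}e^{ax_{11}}\dd\nu\to\infty$. By (F2) and (F3), the laws of $X_{22}$ under $\P_a$ are not tight. We now use \eqref{law} to show that they are tight.

The L\'evy--Khintchine formula gives $\log\E e^{aX_{11}}\ge ce^{\eta a}-Ca$. Therefore
\begin{equation}\label{far}
\P_a(\lambda_1<a)\le e^{a^2}/\,\E e^{aX_{11}}\longrightarrow0 .
\end{equation}
In \eqref{top} put $\Delta=1-(uv^*)_{11}=\frac12\|uv^*-e_1e_1^*\|_{\mathrm F}^2$. This variable is independent of the spectrum. The matrix $uv^*$ is uniformly distributed on a compact homogeneous manifold containing $e_1e_1^*$. If $2\kappa$ is its dimension, then
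\[
\P(\Delta\le\varepsilon)\asymp\varepsilon^\kappa\quad(0<\varepsilon\le1),\qquad\E e^{-z\Delta}\le Cz^{-\kappa}\quad(z>0).
\]
Also $\big((1-|u_1|^2)(1-|v_1|^2)\big)^{1/2}\le1-|u_1||v_1|\le\Delta$. Given $\lambda_1=x$, it follows from \eqref{top} that
\[
-(x+\|Y\|)\Delta\le X_{11}-x\le-(x-\lambda_2)\Delta,\qquad|X_{22}|\le x\Delta+\|Y\| .
\]

Let $x\ge a\ge\max(x_0,K_0)$, and write $\E^x$ and $\P^x$ for conditioning on $\lambda_1=x$. The event $\{\|Y\|\le K_0,\ \Delta\le1/(ax)\}$ shows that
\[
\E^xe^{a(X_{11}-x)}\ge c(ax)^{-\kappa}\ge cx^{-2\kappa}.
\]
Always $e^{a(X_{11}-x)}\le1$, and on $\{\lambda_2\le x/2\}$ it is at most $e^{-ax\Delta/2}$. If $|X_{22}|>r+1$, then $\|Y\|>r$ or $x\Delta>1$. With Lemma \ref{cond} b) we obtain
\[
\frac{\E^x[e^{aX_{11}};\ |X_{22}|>r+1]}{\E^xe^{aX_{11}}}
\le C\Big(x^{2\kappa}W((x/2,\infty))+\P^x(\|Y\|>r)+e^{-a/4}\Big).
\]
As $a\to\infty$, the first term tends to zero uniformly in $x\ge a$, by Proposition \ref{expmom} and Lemma \ref{cond} a). As $r\to\infty$, the second tends to zero uniformly in $x$, by Lemma \ref{cond} b). Together with \eqref{far} this proves tightness, which is the required contradiction.
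\end{proof}

\begin{theorem}[Characterisation of Gaussian ensembles]\label{main}
An ensemble of rank $d\ge2$ is infinitely divisible if and only if it is Gaussian.
\end{theorem}

\begin{proof}
Apply Proposition \ref{nojump} to $X$ and to $-X$. Every non-zero matrix $x$ has $\lambda_1(x)>0$ or $\lambda_1(-x)>0$, so $\nu=0$. The converse is clear.
\end{proof}

The Gaussian orthogonal, unitary and symplectic ensembles and the rectangular Ginibre ensembles show that the Gaussian case occurs in every setting.

\section{Convolution Powers of Heavy-tailed Ensembles}

\subsection{Convolution roots}

A Wishart law with many degrees of freedom has many convolution roots. Without exponential moments even this weaker divisibility is lost. The use of slowly growing subadditive weights below is adapted from work on lower limits of convolution tails, in particular Foss and Korshunov \cite{FK}.

\begin{theorem}\label{roots}
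Let $X$ be an ensemble with $\E e^{a\|X\|}=\infty$ for all $a>0$. Then for no $k\ge2$ is $X$ distributed as a sum of $k$ independent, identically distributed, invariant matrices.
\end{theorem}

\begin{proof}
We begin with a scalar observation. Let $\xi$ be a real variable with $\E e^{a\xi}=\infty$ for all $a>0$. One can choose $R_n$ so that
\[
h_n(x)=\exp\big(n^{-1}\min(x^+,R_n)\big)-1
\]
satisfies $\E h_n(\xi)=1$. The function $1+h_n$ is non-decreasing and submultiplicative. So if $\xi\le\xi_1+\dots+\xi_k$ with independent identically distributed $\xi_i$, then
\begin{equation}\label{ck}
\E h_n(\xi_1)\ge c_k:=2^{1/k}-1 .
\end{equation}

Suppose that $X=X_1+\dots+X_k$ as in the statement. Replacing $X$ by $-X$ if necessary, we may apply the observation to $\xi=\lambda_1(X)$. The sequence $\P_n=h_n(\lambda_1(X))\,\P$ is escaping, because $h_n\to0$ uniformly on each half-line $(-\infty,y]$.

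Put $B=X_1$ and $A=X-X_1$, and let $\Q_n$ be the probability measure proportional to $h_n(\lambda_1(B))\,\P$. Under $\Q_n$ the matrix $A$ keeps its law and is independent of $B$. On $\{\|A\|\le r\}$ we have $h_n(\lambda_1(B))\le e^{r/n}h_n(\lambda_1(X))+e^{r/n}-1$. Letting $n\to\infty$ and then $r\to\infty$, and using \eqref{ck}, we find
\[
\limsup_n\E_{\Q_n}\zeta\le c_k^{-1}\limsup_n\E_{\P_n}\zeta
\]
for every variable $\zeta$ with values in $[0,1]$. By Corollary \ref{esc} and Lemma \ref{dec} there is $B'$, independent of $X_2,\dots,X_k$, such that the law of $\lambda(A'+B')$ is at most $C\pi$. Now $X_2'$ is an independent summand of $A'+B'$. So \eqref{pitail} and Lemma \ref{minor} give, for some $r$ and all large $y$,
\begin{equation}\label{light}
\P(\lambda_1(X_2')>y)\le C\tau(y-r)\le Cy^{-\gamma/2}\,\P(\lambda_1(X')>y-r-K).
\end{equation}

By Lemmas \ref{cond} a) and \ref{minor}, the variable $\lambda_1(X')$ has no positive exponential moment either. Let $h_n$ now denote the weights for $\xi=\lambda_1(X')$. Integrating \eqref{light} against $h_n'$ gives, for large $y_0$,
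\[
\E h_n(\lambda_1(X_2'))\le h_n(y_0)+Cy_0^{-\gamma/2}\,\E h_n(\xi+r+K).
\]
As $n\to\infty$ the right side tends to $Cy_0^{-\gamma/2}$. For large $y_0$ this contradicts \eqref{ck}.
\end{proof}

\subsection{The Gindikin set}

Let $\varphi$ be the characteristic function of $X$. Denote by $\Lambda(X)$ the set of $t>0$ for which the principal power $\varphi^t$ agrees near the origin with some characteristic function. If $X$ has a $k$-th convolution root, invariant or not, then $1/k\in\Lambda(X)$. The \emph{tail index} of $X$ is
\[
\rho=\sup\{p\ge0:\E\|X\|^p<\infty\}.
\]
For an ensemble, Lemma \ref{cond} shows that $\rho=\sup\{p\ge0:\int|x|^p\,W(\dd x)<\infty\}$.

The next proof tests positivity against a function that detects rank, as Shanbhag \cite{Sh} did for the Wishart law. In the present case the sign comes from counting large summands.

\begin{theorem}[Gindikin theorem for heavy tails]\label{gind}
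Let $X$ be an ensemble of rank $d\ge2$ with $0<\rho<\infty$. Then
\[
\Lambda(X)\subseteq\{1,2,\dots,d-1\}\cup(d-1,\infty).
\]
In particular, $X$ has no convolution root of any order $k\ge2$.
\end{theorem}

\begin{proof}
Let $t\in\Lambda(X)$ and let $\sigma$ be a probability measure with $\hat\sigma=\varphi^t$ near $0$. We show that $\binom tj\ge0$ for $2\le j\le d$. This suffices, since for a non-integer $t<d-1$ the coefficient with $j=\lceil t\rceil+1$ is negative.

Put $\delta=\min(1,\rho/2)$. Choose $p\in(\rho/2,\rho)$, $\varepsilon\in(0,1)$ and an integer $N$ such that
\[
(1-\varepsilon)(jp+\delta)\ge j\rho+\delta/2,\qquad2N\varepsilon\ge j\rho+\delta .
\]
Let $\chi$ be a strictly positive Schwartz function on $\mathbb M$ with compactly supported Fourier transform. For instance, convolve a Gaussian density with the squared modulus of the Fourier transform of a smooth bump. Define
\[
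\psi(x)=\Big(\sum_{i_1<\dots<i_j}s_{i_1}(x)^2\cdots s_{i_j}(x)^2\Big)^N\chi(x).
\]
The sum is a polynomial in the entries of $x$. So $\psi$ is a non-negative Schwartz function with compactly supported Fourier transform, and $\psi(x)\le Cs_j(x)^{2N}$. Let $X_1,X_2,\dots$ be independent copies of $X$, let $S_r=X_1+\dots+X_r$, and for large $R$ put
\[
a_r=\E\,\psi(S_r/R),\qquad\epsilon_R=R^{-j\rho-\delta/2}.
\]

\emph{Step 1: for each fixed $r\ge0$,}
\begin{equation}\label{ar}
a_r=\binom rj a_j+O(\epsilon_R).
\end{equation}
Put $y=R^{1-\varepsilon}$, so that $y^{-jp-\delta}\le\epsilon_R$. Let $n_i$ be the number of singular values of $X_i$ above $y$. By Lemma \ref{cond} c),
\[
\P(n_i\ge l)\le Cy^{-lp-\gamma l(l-1)/2}.
\]
We distinguish three possibilities for $n=n_1+\dots+n_r$.

If $n<j$, then $S_r$ is within $ry$ of a matrix of rank less than $j$. Hence $\psi(S_r/R)\le CR^{-2N\varepsilon}=O(\epsilon_R)$.

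The event that $n>j$, or that $n=j$ and some $n_i\ge2$, has probability $O(y^{-jp-\min(p,\gamma)})=O(\epsilon_R)$.

Otherwise exactly $j$ of the $n_i$ equal $1$ and the others vanish. There are $\binom rj$ such patterns, and by symmetry we consider $n_1=\dots=n_j=1$. Since $\psi$ is bounded and Lipschitz,
\[
\big|\psi(S_r/R)\,1_{\{n_{j+1}=\dots=n_r=0\}}-\psi(S_j/R)\big|\le C\sum_{i>j}\min(1,\|X_i\|/y).
\]
The right side is independent of $X_1,\dots,X_j$ and has mean $O(y^{-\delta})$. So the pattern contributes
\[
\E[\psi(S_j/R);\ n_1=\dots=n_j=1]+O(y^{-jp-\delta}).
\]
The main term does not depend on $r$, and \eqref{ar} follows.

\emph{Step 2: $a_j/\epsilon_R\to\infty$ along a sequence $R\to\infty$.} Replace $X$ by $-X$ if necessary. By the definition of $\rho$ there are then arbitrarily large $R$ with $W((R,2R])\ge R^{-\rho-\delta/(4j)}$. For $i\le j$ require that $\lambda_1(X_i)\in(R,2R]$, that the remainder of $X_i$ in \eqref{top} has norm at most $K_0$, and that its vectors $u,v$ lie in a small fixed neighbourhood of $e_i$.

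On this event $S_j/R$ is close to a diagonal matrix with $j$ entries in $(1,2]$ and the others zero, so $\psi(S_j/R)\ge c$. By Lemma \ref{cond} a) and \eqref{K0},
\[
a_j\ge c\,W((R,2R])^j\ge cR^{-j\rho-\delta/4}.
\]

\emph{Step 3: passing from integer powers to $t$.} Write $\psi(x)=\int e^{i\langle z,x\rangle}\hat\psi(z)\dd z$. Since $\E\|X\|^\delta<\infty$, we have $\varphi(z/R)-1=O(R^{-\delta})$ on the support of $\hat\psi$. Fix $L>j$ with $\delta L\ge j\rho+\delta$. The binomial series gives
\[
\int\psi(x/R)\,\sigma(\dd x)=\int\hat\psi(z)\varphi(z/R)^t\dd z
=\sum_{l<L}\binom tl\sum_{r=0}^l(-1)^{l-r}\binom lr a_r+O(\epsilon_R).
\]
The sum $\sum_r(-1)^{l-r}\binom lr\binom rj$ equals $1$ if $l=j$ and $0$ otherwise. So by \eqref{ar} the right side is $\binom tj a_j+O(\epsilon_R)$. The left side is non-negative, and Step 2 completes the proof.
\end{proof}

\subsection{Sharpness}

No further restriction holds in the class of Definition \ref{def}. The construction uses a bound on convolution powers of the kind familiar from subexponential laws \cite{CNW}. For matrices such a bound sets in only after $d$ convolutions.

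\begin{theorem}\label{sharp}
In each setting, and for each $\rho\in(0,\infty)$, there is an ensemble $X$ with tail index $\rho$ and
\[
\Lambda(X)=\{1,2,\dots,d-1\}\cup(d-1,\infty).
\]
Its density is comparable to a negative power of $\det(I+xx^*)$.
\end{theorem}

\begin{proof}
Let $f(x)=c\prod_i(1+s_i(x))^{-a}$ be the density of an ensemble $\mu$, with $a$ chosen so that $W$ has a density comparable to $|x|^{-\rho-1}$ at infinity. We claim that
\begin{equation}\label{dom}
f^{*(d+1)}\le C_0f^{*d}.
\end{equation}

For $z\in\mathbb M$ and $L>1$, let $\Omega_L(z)$ be the set of matrices $gz\tilde g^*+e$, where $e\in\mathbb M$ and the norms of $g^{\pm1}$, $\tilde g^{\pm1}$ and $e$ are at most $L$. In case (H) we require $\tilde g=g$. Such a map of $z$ changes each $1+s_i(z)$, and hence $f(z)$, by a bounded factor. A change of variables in the convolution integral shows the same for $f^{*r}$. Thus
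\[
\mu^{*r}(\Omega_L(z))\asymp f^{*r}(z)\,\mathrm{vol}\,\Omega_L(z)
\]
uniformly in $z$. Put $z_i=1+s_i(z)$. To prove \eqref{dom} it suffices to show, for one $L$, that
\begin{equation}\label{two}
\mu^{*d}(\Omega_L(z))\ge c\prod_iz_i^{-\rho},\qquad\mu^{*(d+1)}(\Omega_L(z))\le C\prod_iz_i^{-\rho}.
\end{equation}

For the first bound we may take $z$ diagonal. Changing it by a bounded amount, we may assume that its entries $\zeta_i$ satisfy $|\zeta_i|\ge x_0$. Apply Lemma \ref{cond} a) and \eqref{K0}, using the symmetry of $\mu$ when $\zeta_i<0$. With probability at least $cz_i^{-\rho}$, the $i$-th summand has the form $b_i\zeta_iu^{(i)}v^{(i)*}+Y_i$ with
\[
1\le b_i\le2,\qquad\|Y_i\|\le K_0,\qquad|u^{(i)}-e_i|,\ |v^{(i)}-e_i|\le1/(2d).
\]
Let $g$ have the columns $\sqrt{b_i}\,u^{(i)}$. Let $\tilde g$ have the columns $\sqrt{b_i}\,v^{(i)}$, followed in case (R) by $e_{d+1},\dots,e_q$. The sum of the $d$ summands is $gz\tilde g^*+\sum_iY_i$. It lies in $\Omega_L(z)$ for an $L$ independent of $z$.

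For the second bound, write the sum $S$ of $d+1$ independent copies as a sum of $n=d(d+1)$ matrices of rank at most one. Their norms are the singular values of the copies. Then $s_i(S)$ is at most $n$ times the $i$-th largest of these norms. So $S\in\Omega_L(z)$ forces $d$ different terms to have norms $\xi_1,\dots,\xi_d$ with $1+\xi_i\ge cz_i$. By Lemma \ref{cond} c) the joint law of all the spectra is at most $CW^{\otimes n}$. A union bound gives \eqref{two}, and hence \eqref{dom}.

Let $G$ be the standard Gaussian law on $\mathbb M$. Take $0<\varepsilon<\min(1,1/(2C_0))$ and let $X$ have the law
\[
(1+\varepsilon)^{-1}\,G*(\delta_0+\varepsilon\mu).
\]
Since $f(x+y)\le(1+\|y\|)^{ad}f(x)$, we have $G*f\asymp f$. The density of $G$ is at most $Cf$. So $X$ is an ensemble with density comparable to $f$.

Let $t>d-1$ and $k=\lceil t\rceil\ge d$. The $t$-th power of the characteristic function of $X$ is the Fourier transform of the signed measure
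\[
(1+\varepsilon)^{-t}\,G^{*t}*\sum_{r\ge0}\binom tr\varepsilon^r\mu^{*r}.
\]
The coefficients with $r\le k$ are non-negative. For $r>k$ we have $|\binom tr|\le\binom tk$, and $\mu^{*r}\le C_0^{r-k}\mu^{*k}$ by \eqref{dom}. So the term $r=k$ dominates the sum of the absolute values of all later terms, and the measure is positive. Positive integers always belong to $\Lambda(X)$, and Theorem \ref{gind} excludes all other values.
\end{proof}

\section{The Classical Matrix Distributions}

We state the consequences for real matrices. Infinite divisibility, the existence of roots and the set $\Lambda$ are all unchanged by invertible affine maps.

\subsection{Positive definite matrices}

Let $\Sigma$ and $\Psi$ be positive definite, let $a,\eta>(d-1)/2$, and let $p\in\R$ and $b>0$. Up to normalisation, consider the following densities with respect to $(\det x)^{-(d+1)/2}\dd x$ on the positive definite cone:
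\[
\begin{array}{ll}
\text{inverse Wishart:}&(\det x)^{-\eta}\exp(-\tr\Psi x^{-1}),\\[2pt]
\text{matrix $F$:}&(\det x)^{a}\det(\Psi+x)^{-a-\eta},\\[2pt]
\text{generalised inverse Gaussian:}&(\det x)^{p}\exp(-\tr(\Sigma x+\Psi x^{-1})),\\[2pt]
\text{Riemannian lognormal:}&\exp(-b\tr(\log x)^2).
\end{array}
\]

\begin{corollary}\label{cone}
Let $d\ge2$.

a) None of these laws is infinitely divisible.

b) For the inverse Wishart and matrix $F$ laws, $\Lambda\subseteq\{1,\dots,d-1\}\cup(d-1,\infty)$.

c) The inverse Wishart, matrix $F$ and Riemannian lognormal laws have no convolution root of any order $k\ge2$. The same holds for the generalised inverse Gaussian law with $p<-(d-1)/2$.
\end{corollary}

\begin{proof}
A congruence reduces to $\Psi=I$. All the laws except the third are then non-Gaussian ensembles. For the third, take $r\ge\|\Sigma\|$ and apply the Esscher transform by $e^{-\tr(rI-\Sigma)x}$. It preserves infinite divisibility and produces an ensemble. So a) follows from Theorem \ref{main}.

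The first two laws have tail index $\eta-(d-1)/2$. Theorem \ref{gind} gives b), and c) for these laws.

A convolution root of a law on the cone is supported on the closed cone, and its Laplace transform is the positive root of the given one. It is therefore unique, and invariant if the given law is invariant. So Theorem \ref{roots} applies to the lognormal law.

Finally let $p<-(d-1)/2$. Multiplying a root of the third law by $e^{\tr\Sigma x}$ and normalising would give a root of an inverse Wishart law.
\end{proof}

\begin{remark}
The marginals of a L\'evy process are infinitely divisible, and so is the stationary law of a L\'evy driven Ornstein--Uhlenbeck process. By Theorem \ref{main}, for $d\ge2$ no such process with values in the positive definite matrices has a marginal or stationary density of the form $\det v(x)$. Thus the one-dimensional models with Gamma, inverse Gamma or inverse Gaussian marginals cannot be carried over through these densities. A construction of a different kind, such as the one in \cite{PS}, is necessary.
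\end{remark}

\subsection{Further examples}

The matrix $t$ law with $n>0$ degrees of freedom has a density proportional to
\[
\det(I+xx^\top)^{-(n+d+q-1)/2}
\]
on the $d\times q$ matrices, up to an affine map. Its tail index is $n$. The matrix Cauchy law has a density proportional to $\det(I+x^2)^{-(d+1)/2}$ on the symmetric matrices, and its tail index is $1$. Theorem \ref{gind} applies to both.

\begin{corollary}
For $2\le d\le q$, the matrix $t$ and matrix Cauchy laws have no convolution root of any order $k\ge2$. For a non-integer $t<d-1$ their $t$-th convolution power does not exist.
\end{corollary}

In contrast, each row and each column of a matrix $t$ variable has a multivariate $t$ law, which is infinitely divisible.

The example in Theorem \ref{sharp} has a non-constant factor $H$. We have not proved the converse of Theorem \ref{gind} for any of the classical laws, and we leave it as a conjecture.

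\begin{conjecture}
For the inverse Wishart and matrix $t$ laws, every $t>d-1$ belongs to $\Lambda$.
\end{conjecture}

\end{document}
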